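\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{claim}[dfn]{Claim}

\renewcommand{\subset}{\subseteq}
\newcommand{\power}{\wp}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\jj}{\hat{\jmath}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ord}{Ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\title{$\Theta$ is measurable in the generalized Chang model}
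\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a proper class of Woodin limits of Woodin cardinals, we show that $\Theta$ is regular, and in fact measurable, in Woodin's generalized Chang model, and that each set of reals of that model lies in a model of the Largest Suslin Axiom. The proof is carried out in $\ZF+\AD^+ +$ ``$\omega_1$ is supercompact'' and uses no fine structure.
\end{abstract}

\maketitle

\section{Introduction}

Woodin's generalized Chang model is obtained by constructing from all countable sequences of ordinals with the club filters as predicates.

\begin{dfn}
For an ordinal $\alpha$, let $\mathcal{C}_\alpha$ be the club filter on $\power_{\omega_1}({}^{\omega}\alpha)$. The generalized Chang model is
\[
\CM^+=L({}^{\omega}\!\ord)[\langle\mathcal{C}_\alpha\mid\alpha\in\ord\rangle].
\]
For $\Gamma\subset\power(\R)$, we write $\CM^+(\Gamma)=L({}^{\omega}\!\ord,\Gamma)[\langle\mathcal{C}_\alpha\mid\alpha\in\ord\rangle]$.
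\end{dfn}

The basic result about this model is the following.\footnote{See also the accounts in \cite{IT,GMS,LSW}.}

\begin{thm}[Woodin, \cite{DetGen}]\label{Woodin}
Suppose that there is a proper class of Woodin limits of Woodin cardinals. Then every $\mathcal{C}_\alpha$ restricts to an ultrafilter in $\CM^+$, and $\CM^+\models\AD^+ +$ ``$\omega_1$ is supercompact.''
\end{thm}

Gappo and Sargsyan \cite{GS} began a study of the internal theory of Chang models by means of hod mice. They obtained determinacy in the ordinary Chang model from a hod pair, and Steel \cite{SteelNotes} extended their argument to $\CM^+$. As they point out, the ordinary Chang model cannot satisfy $\AD_\R$, by work of Mitchell \cite{Mitchell}. In contrast, $\CM^+\models\AD_\R$ by a theorem of Ikegami and Trang \cite{IT}. This raises the question of how strong a model of determinacy $\CM^+$ is, and first of all whether it satisfies ``$\Theta$ is regular.''

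Two kinds of partial answers are known. First, as reported in \cite[Section 1.2]{GMS}, Woodin proved that $\Theta$ is regular in $\CM^+$ under the additional hypothesis that certain games of length $\omega_1$ are determined. The consistency of that hypothesis relative to large cardinals is listed there as open. Second, one can replace $\CM^+$ by a model built from a hod mouse. Gappo, M\"uller and Sargsyan \cite{GMS} constructed such models in which $\Theta$ is measurable, and the Nairian models of Blue, Larson and Sargsyan \cite{BLS} give further examples, whose measures are analyzed by Goldberg and Sargsyan in \cite{GoS}.

We answer the question for $\CM^+$ itself, with no hypothesis beyond that of Theorem \ref{Woodin}. Here ``$\Theta$ is measurable'' means that there is a uniform, normal, $\R$-complete ultrafilter on $\Theta$. This implies that $\Theta$ is regular. The Largest Suslin Axiom, $\LSA$, states that $\AD^+$ holds and that there is a largest Suslin cardinal, which is a member of the Solovay sequence. The next theorem will be obtained from Corollary \ref{final}.

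\begin{thm}\label{main}
Suppose that there is a proper class of Woodin limits of Woodin cardinals. Then the following hold in $\CM^+$:
\begin{itemize}
\item $\AD_\R+$ ``$\Theta$ is measurable,'' and
\item every set of reals belongs to an inner model $L(\Gamma,\R)$ of $\LSA$.
\end{itemize}
\end{thm}

The large cardinals enter only through Theorem \ref{Woodin}. In particular, the same conclusion follows from the hod pair hypothesis of \cite{SteelNotes}. The argument also applies to the models $\CM^+(\Gamma)$, and it gives the following theorem about arbitrary models of determinacy in which $\omega_1$ is supercompact.

\begin{thm}\label{mainZF}
Assume $\ZF+\AD^+ +$ ``$\omega_1$ is supercompact.'' Then $\Theta$ is regular in $L({}^{\omega}\!\ord,\power(\R))$, and every set of reals belongs to an inner model $L(\Gamma,\R)$ of $\LSA$.
\end{thm}

Sargsyan and Trang \cite{LSA} proved the consistency of $\LSA$ from a single Woodin limit of Woodin cardinals by developing the theory of hod mice up to that level. Theorem \ref{main} starts from a stronger hypothesis, but its derivation from Theorem \ref{Woodin} involves no mice.

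The proof has three parts. In Section \ref{sec:reflection}, we build models from ordinal-valued types and deduce a reflection theorem, which plays the role that $\Sigma^2_1$ reflection plays in \cite{GS}. In Section \ref{sec:absorb}, we find one countable family of norms whose types can be extended to capture any given set of reals. This is the main step. In Section \ref{sec:theta}, we choose such extensions canonically and obtain the theorems above.

Several ideas come from earlier work. The way we add a real to a type is the argument of Moschovakis's periodicity theorems \cite{Mos}, and the types themselves resemble the closed game representations of \cite{Scales}. The covering step is a form of generic ultrapower, combined with a category argument in the style of \cite{KeW}. Section \ref{sec:absorb} was suggested by the fullness and condensation arguments of the core model induction, as in \cite{LSA,TW}.

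\section{Reflection of generalized Chang models}\label{sec:reflection}

Until Corollary \ref{final}, we work in $\ZF+\AD^+ +$ ``$\omega_1$ is supercompact.'' We write $\R={}^\omega\omega$, and $w(A)$ is the Wadge rank of $A$. A \emph{supercompact measure on $Y$} is a countably complete fine ultrafilter on $\power_{\omega_1}(Y)$ that is closed under diagonal intersections. Our assumption says that every set carries one.

We use the basic consequences of $\AD+\DC$ freely. These include Wadge's lemma, the Coding Lemma, the Baire property, the fact that wellordered unions of meager sets are meager, and the inaccessibility of $\omega_1$ in inner models of $\ZFC$.

A \emph{tower} is a sequence $\langle U_n\mid n<\omega\rangle$ of countably complete ultrafilters on the sets ${}^n\kappa$, for some $\kappa<\Theta$, such that $U_{n+1}$ projects to $U_n$. It is \emph{countably complete} if for any $A_n\in U_n$ there is an $f$ with $f\uphar n\in A_n$ for all $n$. A \emph{homogeneity system} for $A\subset\R$ is a family $\langle U_s\mid s\in{}^{<\omega}\omega\rangle$ such that each $\langle U_{x\uphar n}\mid n<\omega\rangle$ is a tower, which is countably complete exactly when $x\in A$. We need the following known results.

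\begin{enumerate}
\item[(F1)] Under our assumptions, $\DC$ and $\AD_\R$ hold and every set of reals is Suslin (\cite{IT}; see also \cite{LSW}).
\item[(F2)] Under $\ZF+\DC+\AD$, every Suslin co-Suslin set has a homogeneity system (Martin; see \cite{MS}).
\item[(F3)] Under $\ZF+\DC+\AD$, every set of ordinals $S$ belongs to an inner model of $\ZFC$ in which some countable ordinal is Woodin. Indeed, $\omega_2^{L[S,x]}$ is Woodin in $\mathrm{HOD}_S^{L[S,x]}$ for a cone of $x$ (Woodin; see \cite{KW}).
\item[(F4)] If $\delta$ is Woodin in $P\models\ZFC$ and $G$ is $P$-generic for the countable stationary tower $\mathbb{Q}_{<\delta}$, then the generic ultrapower $j\colon P\to P^*$ is closed under countable sequences in $P[G]$, and $\R\cap P$ is countable in $P[G]$ (Woodin; see \cite[Section 2.7]{Tower}).
\item[(F5)] $\AD^+$ passes to inner models of $\ZF$ containing $\R$. Under $\AD^+$, if some set of reals is not Suslin, then there is a largest Suslin cardinal $\kappa$, and the Suslin co-Suslin sets are those of Wadge rank $<\kappa$ (see \cite{ADbook,Jackson}).
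\end{enumerate}

We first describe the models that we shall study. For $\Gamma\subset\power(\R)$ and a class $\nu$, let $C_0(\Gamma,\nu)$ be the transitive closure of $\{\Gamma,\R\}$, take unions at limit stages, and let
\[
C_{\beta+1}(\Gamma,\nu)=\mathrm{Def}\bigl(C_\beta(\Gamma,\nu),\in,\nu\cap C_\beta(\Gamma,\nu)\bigr)\cup\power_{\omega_1}(C_\beta(\Gamma,\nu)).
\]
The union of these levels is denoted by $C(\Gamma,\nu)$.

\begin{dfn}
Let $\mu$ be a supercompact measure on $V_\theta$, where $\theta\geq\Theta$. Let $\nu_\mu$ be the set of pairs $(Y,A)$ such that $Y\subset V_\theta$, $A\subset\power_{\omega_1}(Y)$, and $\tau\cap Y\in A$ for $\mu$-almost all $\tau$. Put $C[\mu]=C(\power(\R),\nu_\mu)$. We say that $\mu$ is liftable if for every $\eta\geq\theta$ it is the projection, under $\tau\mapsto\tau\cap V_\theta$, of a supercompact measure on $V_\eta$.
\end{dfn}

The class $C[\mu]$ is an inner model of $\ZF+\DC$. It is closed under countable sequences, and it contains $\power(\R)$ and $\nu_\mu\cap C[\mu]$.

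\begin{lem}\label{lift}
For each $\theta\geq\Theta$ there is a liftable measure on $V_\theta$. If $\theta_1\geq\theta$, then every such measure is the projection of a liftable measure on $V_{\theta_1}$.
\end{lem}
\begin{proof}
The set of measures on $V_\theta$ that are projections of supercompact measures on $V_\eta$ is nonempty and shrinks as $\eta$ grows. By Replacement it is eventually constant. For the second assertion, argue in the same way with the measures on $V_{\theta_1}$ that project to the given one.
\end{proof}

Fix a liftable measure $\mu$ on $V_\theta$. We code sets of reals by sequences of ordinals.

\begin{lem}\label{codes}
In $C[\mu]$, there are an ordinal $\zeta$ and trees $T_0,T_1$ on $\zeta\times\omega\times\zeta$ with the following properties, where $B_c=\{x\mid(c,x)\in p[T_0]\}$.
\begin{enumerate}
\item Each $(c,x)\in{}^\omega\zeta\times\R$ belongs to exactly one of $p[T_0]$ and $p[T_1]$.
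\item Every set of reals is of the form $B_c$. In fact, there is a function that sends each homogeneity system for a set $A$ to some $c$ with $B_c=A$.
\end{enumerate}
\end{lem}
\begin{proof}
Work in $C[\mu]$. Let $Y$ be the collection of all subsets of the sets ${}^n\kappa$, for $n<\omega$ and $\kappa<\Theta$. The ultrapower of the ordinals by the measure induced on $Y$ is wellfounded by $\DC$. For a countably complete ultrafilter $U$ on ${}^n\kappa$, let $U^*$ be the set of tuples $([f_0],\dots,[f_{n-1}])$ such that $(f_0(\tau),\dots,f_{n-1}(\tau))\in\bigcap(U\cap\tau)$ for almost all $\tau$. Then $U^*$ is a nonempty set of tuples of ordinals, and distinct ultrafilters on ${}^n\kappa$ give disjoint sets. So we can list all these ultrafilters, with repetitions, as $\langle U_\xi\mid\xi<\zeta\rangle$ for any large enough $\zeta$.

A tower $\langle W_n\mid n<\omega\rangle$ is countably complete if and only if there is an $h$ with $h\uphar n\in W_n^*$ for all $n$. For the forward direction, let $f^\tau$ be the leftmost $f$ such that $f\uphar n\in\bigcap(W_n\cap\tau)$ for all $n$, and put $h(i)=[\tau\mapsto f^\tau(i)]$. Conversely, given $h$ and sets $A_n\in W_n$, choose functions representing the $h(i)$. Evaluate them at a $\tau$ that contains every $A_n$ and lies in the countably many measure one sets witnessing $h\uphar n\in W_n^*$.

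On the other hand, by the usual Martin--Solovay argument, the tower fails to be countably complete if and only if there are ordinals $\alpha_n$ with $\alpha_{n+1}<i_n(\alpha_n)$ for all $n$. Here $i_n$ is the canonical map from the ultrapower of the ordinals by $W_n$ to the ultrapower by $W_{n+1}$.

Let $\mathrm{WF}$ be the set of $t\in{}^\omega\zeta$ such that $\langle U_{t(n)}\mid n<\omega\rangle$ is a countably complete tower. Being a tower is a closed condition. Hence, if $\zeta$ is large enough, both $\mathrm{WF}$ and its complement are projections of trees on $\zeta\times\zeta$. Fix a bijection $\#\colon{}^{<\omega}\omega\to\omega$ and choose $T_0,T_1$ projecting to
\[
\{(c,x)\mid\langle c(\#(x\uphar n))\mid n<\omega\rangle\in\mathrm{WF}\}
\]
and its complement. This gives (1). Each homogeneity system is coded by a set of reals, by the Coding Lemma, and so lies in $C[\mu]$. Replacing its ultrafilters by their least indices gives (2), by (F1) and (F2).
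\end{proof}

\begin{dfn}
A suitable structure for $\mu$ is a structure
\[
\X=(X,\in,\nu,\theta,\zeta,T_0,T_1,z),
\]
where $X=C_\beta(\power(\R),\nu_\mu)$, $\cf(\beta)>\omega$, $X\prec_{\Sigma_n}C[\mu]$, and the remaining entries are distinguished elements of $X$. Here $\nu=\nu_\mu\cap C[\mu]$, the objects $\zeta,T_0,T_1$ are as in Lemma \ref{codes}, and $z$ is arbitrary.\footnote{The number $n$ is fixed once and for all, large enough for the finitely many absoluteness arguments below.}
\end{dfn}

Every $z\in C[\mu]$ occurs in a suitable structure. Fix such an $\X$, and note that $X$ is closed under countable sequences. Since $\mu$ is liftable, we can also fix a supercompact measure $\mu_X$ on $X$ that is \emph{compatible with $\nu$}, meaning that whenever $(Y,A)\in\nu$, we have $\tau\cap Y\in A$ for $\mu_X$-almost all $\tau$.

A \emph{norm} is a function from some $X^m$ onto an ordinal. We identify a norm with the prewellorder that it induces. From a norm $F$ on $X^{m+1}$ we derive three kinds of norms.
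\begin{itemize}
\item $F^\exists$ compares tuples $b\in X^m$ according to $\min_{y\in X}F(b,y)$.
\item Let $s\in{}^{<\omega}\omega$. Given $b,b'\in X^m$, players I and II alternately play the digits of reals $y$ and $y'$, and II wins if $F(b,s^\frown y)\leq F(b',s^\frown y')$. Let $F^s(b)\leq F^s(b')$ if II has a winning strategy. This is a prewellorder by the proof of the first periodicity theorem \cite[6B.1]{Mos}, which uses only $\AD+\DC$ and nothing about the set $X^m$.
\item For $\tau\in\power_{\omega_1}(X)$ and $s\in{}^{<\omega}\tau$, let $F_\tau(b,s)$ be the ordinal $\xi$, if there is one, such that $F(b,e)=\xi$ for comeager many $e\in{}^\omega\tau$ extending $s$. Call $(b,s)\in X^{m+1}$ \emph{$F$-decisive} if $F_\tau(b,s)$ is defined for $\mu_X$-almost all $\tau$. The norm $F^*$ has the nondecisive pairs as its lowest class, and it compares decisive pairs according to $F_\tau$ for $\mu_X$-almost all $\tau$.
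\end{itemize}
For each $b$ and each $s\in{}^{<\omega}X$, there is an $s'\supseteq s$ such that $(b,s')$ is $F$-decisive. Indeed, if $s\in{}^{<\omega}\tau$, then some level set of $F(b,\cdot)$ is nonmeager among the extensions of $s$ in ${}^\omega\tau$. So $F_\tau(b,s')$ is defined for some $s'\in{}^{<\omega}\tau$ extending $s$. By normality, a single $s'$ works for almost all $\tau$.

\begin{dfn}
A set $\F$ of norms is closed if the following hold.
\begin{enumerate}
\item The rank function on $X$ is in $\F$.
\item If $R\subset X^m$ is definable without parameters in the expansion of $\X$ by the prewellorders in $\F$, then the norm whose classes are $R$ and $X^m\setminus R$, in this order, is in $\F$.
\item $\F$ is closed under finite lexicographic products and under permuting, identifying, and adding variables.
\item If $F\in\F$, then $F^\exists$, $F^*$, and all the $F^s$ are in $\F$.
\end{enumerate}
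\end{dfn}

This is closure under countably many finitary operations, so there are countable closed sets. Fix a countable closed $\F$ together with an enumeration of it.

\begin{dfn}
Let $D$ be a countable ordinal, whose elements we call variables. A sequence of assignments $a_n\colon D\to X$ converges if $F(a_n(\vec v))$ is eventually constant for each $F\in\F$ and each tuple $\vec v$ of variables of the right length. Its limit is the function $p$ sending $(F,\vec v)$ to the eventual value. An $\F$-type on $D$ is the limit of a convergent sequence.
\end{dfn}

Equivalently, $p$ is a type if any finitely many of the equations $F(\vec v)=p(F,\vec v)$ are satisfied by some assignment. So the union of a countable chain of types is a type.

For a formula $\phi$ in the language of the expansion of $\X$ by $\F$, we write $p\models\phi(\vec v)$ if $\phi(a_n(\vec v))$ holds for all large $n$. By (2), this depends only on one value of $p$, and either $p\models\phi(\vec v)$ or $p\models\neg\phi(\vec v)$. The set of statements satisfied by $p$ is its \emph{theory}.

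We call $p$ \emph{complete} if each existential statement in its theory is witnessed by a variable. Then $p$ has a term model $M_p$, which is elementarily equivalent to $\X$. It is wellfounded because $p\models u\in v$ implies $p(\rk,u)<p(\rk,v)$, so we take it to be transitive. An inclusion of complete types induces an elementary embedding of their models. If the variable $v$ denotes an ordinal $\xi$ of $M_p$, put $k_p(\xi)=p(\rk,v)$. Since $a_n(v)=k_p(\xi)$ for all large $n$,
\begin{equation}\label{k}
M_p\models\phi(\vec\xi)\iff\X\models\phi(k_p(\vec\xi)).
\end{equation}

We say that a type $q$ \emph{names} a real $x$ if there is a variable $u$ such that $q\models u\in\R$ and $q\models u(i)=x(i)$ for every $i$. We say that $q\supseteq p$ \emph{covers} $p$ if there are a variable $e$ of $q$ and an enumeration $\langle v_i\mid i<\omega\rangle$ of the variables of $p$ such that
\begin{itemize}
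\item $q\models$ ``$e$ is a function on $\omega$ and $e(i)=v_i$'' for every $i$, and
\item $q\models\ran(e)\cap v\in v'$ whenever $p\models(v,v')\in\nu$.
\end{itemize}

\begin{lem}\label{extension}
Let $p$ be a type.
\begin{enumerate}
\item $p$ has a complete extension.
\item For every real $x$, some extension of $p$ names $x$.
\item If $p$ is complete, then some extension of $p$ covers $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ be the limit of $\langle a_n\mid n<\omega\rangle$, and let $u$ be a new variable. List all expressions $F(\vec v)$, where $F\in\F$ and $\vec v$ is a tuple from $D\cup\{u\}$. Let $G_n(\vec w_n,u)$ be the lexicographic product of the first $n+1$ of them, where $\vec w_n$ lists the old variables involved. To obtain an extension of $p$, it suffices to find $y_n\in X$ such that $G_i(a_n(\vec w_i),y_n)$ is eventually constant for each $i$.

(1) Suppose that $p\models\exists y\,\phi(\vec v,y)$. Begin the list with the norm that puts the solutions of $\phi(\vec v,u)$ first. Choose $y_n$ minimizing $G_n(a_n(\vec w_n),\cdot)$. Then $y_n$ also minimizes $G_i(a_n(\vec w_i),\cdot)$ for $i\leq n$, and this minimum is eventually constant because $G_i^\exists\in\F$. The limit satisfies $\phi(\vec v,u)$. Repeating this step $\omega$ times with bookkeeping gives a complete type.

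(2) By passing to a subsequence, we may assume that $G_n^{x\uphar n}$ takes the same value at $a_n(\vec w_n)$ and $a_{n+1}(\vec w_n)$. Choose a winning strategy for II witnessing that the latter value is at most the former. It gives a map $\sigma_n$ on the reals extending $x\uphar n$ such that $\sigma_n(y)\uphar m$ depends only on $y\uphar m$ and
\[
G_n(a_{n+1}(\vec w_n),y)\leq G_n(a_n(\vec w_n),\sigma_n(y)).
\]
There are reals $y_n\supseteq x\uphar n$ with $y_n=\sigma_n(y_{n+1})$ for all $n$: for $m>n$, obtain $y_n\uphar m$ by applying $\sigma_n\circ\dots\circ\sigma_{m-1}$ to $x\uphar m$. For each $i$, the ordinals $G_i(a_n(\vec w_i),y_n)$ are nonincreasing for $n\geq i$, and hence eventually constant. The limit names $x$.

(3) Decisiveness for $F$ is definable from $F^*$, so the density of decisive pairs holds in $M_p$. Since $M_p$ is wellfounded, its finite sequences are really finite. We can therefore build an enumeration $\langle v_i\mid i<\omega\rangle$ of $D$ with the following property. For each $F\in\F$ on $X^{m+1}$ and each $\vec w\in D^m$, there are $l<\omega$ and a variable $s=s_{F,\vec w}$ such that
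\[
p\models\text{``$s=\langle v_0,\dots,v_{l-1}\rangle$ and $(\vec w,s)$ is $F$-decisive.''}
\]
Since $F^*(a_n(\vec w),a_n(s))$ is eventually constant and $\mu_X$ is fine and countably complete, there is a single $\tau\in\power_{\omega_1}(X)$ such that
\begin{itemize}
\item $\tau$ contains the ranges of all the $a_n$,
\item for all $F$ and $\vec w$, the value $F_\tau(a_n(\vec w),a_n(s_{F,\vec w}))$ is defined and constant for all large $n$, and
\item $\tau\cap a_n(v)\in a_n(v')$ whenever $(a_n(v),a_n(v'))\in\nu$.
\end{itemize}
Choose a surjection $e_n\colon\omega\to\tau$ that extends $\langle a_n(v_i)\mid i<n\rangle$ and avoids each of the countably many meager sets
\[
\{e\supseteq s\mid F(b,e)\neq F_\tau(b,s)\},
\]
where $F\in\F$, $b$ and $s$ are finite sequences from $\tau$, and $F_\tau(b,s)$ is defined. For fixed $F,\vec w$ and all large $n$, we have $a_n(s_{F,\vec w})\subset e_n$. Thus $F(a_n(\vec w),e_n)$ is eventually constant. Assigning $e_n$ to $u$ gives a convergent sequence whose limit covers $p$.
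\end{proof}

\begin{rem}\label{leftmost}
The theory of a type, together with an enumeration of its variables, is coded by a real $y$. Given $y$ and a type $p$, the types $q\supseteq p$ with that theory are the branches of a tree on the ordinals. This tree is uniformly definable from $\X$, the enumeration of $\F$, $p$, and $y$, and so is its leftmost branch. Whether $q$ is complete, names a given real, or covers $p$ depends only on its theory.
\end{rem}

A \emph{chain} is a continuous increasing sequence of complete types $p_\alpha$ such that each $p_{\alpha+1}$ covers $p_\alpha$. We build chains of length $\omega_1$ in extensions $V[K]$, where $K\subset\Col(\omega_1,I)$ is generic and $I$ is a set containing $\R$. This forcing is homogeneous, and by $\DC$ it adds no countable sequences of elements of $V$. A chain of length $\omega_1$ is \emph{exhaustive} if each real is named by one of its types.

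The direct limit of the models $M_{p_\alpha}$ of such a chain is wellfounded, again because of the rank function. We call its transitive collapse $M$ the \emph{model of the chain}. Let $M_\alpha\prec M$ be the image of $M_{p_\alpha}$, and let $k\colon M\cap\ord\to\ord$ be the map induced by the $k_{p_\alpha}$.

\begin{lem}\label{model}
Let $M$ be the model of an exhaustive chain in $V[K]$.
\begin{enumerate}
\item $M\equiv\X$, $\R\subset M$, and $M$ is closed under countable sequences.
\item $M_\alpha\cap Y\in A$ whenever $(Y,A)\in\nu^M\cap M_\alpha$.
\item $(B_c)^M=B_{k\circ c}$ for all $c\in{}^\omega(\zeta^M)$.
\item $M\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $p_{\alpha+1}$ covers $p_\alpha$, (2) holds and $M$ contains an enumeration $e$ of $M_\alpha$. Every countable sequence from $M$ has the form $e\circ y$ for such an $e$ and a real $y$. This gives (1).

For (3), let $x\in\R$. In $M$ there is a branch $(c,x,h)$ of $T_i^M$ for exactly one $i$. By \eqref{k}, $(k\circ c,x,k\circ h)$ is a branch of $T_i$, and it lies in $V$. Now use Lemma \ref{codes}(1).

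For (4), let $\Gamma=\power(\R)\cap M$. By (3), $\Gamma\subset V$. As $\Gamma$ is closed under complements and continuous preimages, it is an initial segment of the Wadge hierarchy of $V$. So $\Gamma\in V$.

In $V[K]$, let $\nu'$ consist of the pairs $(Y,A)$ such that $Y\subset V_{\theta^M}$ and $A\subset\power_{\omega_1}(Y)$ contains a club, that is, a cofinal set closed under unions of increasing $\omega$-sequences. For $Y\in M$, every tail of $\langle M_\alpha\cap Y\mid\alpha<\omega_1\rangle$ is a club. Any two clubs meet, as $\power_{\omega_1}(Y)\subset M$ is wellorderable. By (2), $\nu^M\subset\nu'$. Moreover, $M$ satisfies that $\nu^M$ gives an ultrafilter on $\power_{\omega_1}(Y)$ for each $Y\subset V_{\theta^M}$. Hence $\nu^M=\nu'\cap M$.

Now $M\models V=C(\power(\R),\nu^M)$, so by (1) we have $M=C_\gamma(\Gamma,\nu')$ for $\gamma=M\cap\ord$. This hierarchy is definable in $V[K]$ from parameters in $V$. By homogeneity and induction, each of its levels belongs to $V$.
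\end{proof}

We can now prove the reflection theorem.

\begin{thm}\label{reflection}
For every suitable structure $\X$, there are a transitive $M\equiv\X$, a surjection $\pi\colon\R\to M$, and countably many functions $h_i\colon\R^{n_i}\to\R$ such that
\begin{itemize}
\item $\R\subset M$ and $M$ is closed under countable sequences, and
\item if $\sigma\subset\R$ is nonempty, countable, and closed under the $h_i$, then $\pi[\sigma]\prec M$, and $\pi[\sigma]\cap Y\in A$ for all $(Y,A)\in\nu^M\cap\pi[\sigma]$.
\end{itemize}
\end{thm}
\begin{proof}
Let $K\subset\Col(\omega_1,\R)$ be generic, and use it to wellorder $\R$ in type $\omega_1$. We define an exhaustive chain by recursion, starting from any complete type. Given $p_\alpha$, Lemma \ref{extension} gives a complete extension that covers $p_\alpha$ and names the $\alpha$th real. Take the least real coding the theory of such an extension, and let $p_{\alpha+1}$ be the leftmost branch from Remark \ref{leftmost}. At limit stages take unions. These are types in $V$ because no countable sequences were added.

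The model $M$ of this chain is in $V$, and it has size $\omega_1$ in $V[K]$. A name for an enumeration of $M$ shows that in $V$ it is a surjective image of a subset of $\Col(\omega_1,\R)\times\omega_1$. So there is a surjection $\pi\colon\R\to M$ in $V$.

Let $\mathcal{D}$ be the set of $\sigma\in\power_{\omega_1}(\R)$ satisfying the conclusion of the second clause. Consider Solovay's game \cite{Solovay}, in which the players alternately play reals and II wins if the set of all reals played is in $\mathcal{D}$. Any nonempty countable set closed under a strategy is the outcome of a play by that strategy.

In $V[K]$, let $\sigma_\alpha$ be the set of the first $\alpha$ reals. For club many $\alpha$ we have $\pi[\sigma_\alpha]=M_\alpha$, and so $\sigma_\alpha\in\mathcal{D}$. Also, club many $\sigma_\alpha$ are closed under any given strategy from $V$. So I has no winning strategy in $V$. By $\AD_\R$, II has one, and it provides the functions $h_i$.
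\end{proof}

\section{Absorbing sets of reals}\label{sec:absorb}

We say that a complete type $q$ \emph{codes} a set $B\subset\R$ if $B=B_{k_q\circ c}$ for some $c\in M_q\cap{}^\omega(\zeta^{M_q})$. The goal of this section is the following analogue of Lemma \ref{extension}(2) for sets of reals.

\begin{thm}\label{absorption}
Let $\mu$ be liftable and let $\X$ be suitable for $\mu$. Then there are a measure $\mu_X$ compatible with $\nu$ and a countable closed set $\F$ such that for every $\F$-type $p$ and every $B\subset\R$, some complete extension of $p$ codes $B$.
\end{thm}

\begin{proof}
Choose $\theta_1\geq\theta$ such that $X$ and all norms on $X$ are in $V_{\theta_1}$. By Lemma \ref{lift}, let $\mu_1$ be a liftable measure on $V_{\theta_1}$ projecting to $\mu$, and let $\mu_X$ be its projection to $X$. Then $C[\mu]\subset C[\mu_1]$. Let $\mathbb{F}$ be the set of all norms on $X$ that belong to $C[\mu_1]$. The operations on norms can be computed in $C[\mu_1]$, so $\mathbb{F}$ is closed.

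Put $Y=X\cup\mathbb{F}$. Below, ``almost all $\tau$'' refers to the projection of $\mu_1$ to $Y$. By normality, $\tau\cap\mathbb{F}$ is closed for almost all $\tau$. We consider two further properties of a countable $\tau\subset Y$.
\begin{itemize}
\item $\tau$ is \emph{full} if whenever $H$ is obtained from some $F\in\tau\cap\mathbb{F}$ by fixing some of its arguments to be ordinals of $X$, there is an $F'\in\tau\cap\mathbb{F}$ such that
\[
H(b)\leq H(b')\iff F'(b)\leq F'(b')
\]
for all tuples $b,b'$ from $\tau\cap X$. The fixed ordinals need not be in $\tau$.
\item $\tau$ is \emph{absorbing} if whenever a sequence of assignments $a_n\colon\omega\to X$ converges with respect to $\tau\cap\mathbb{F}$ and $c\in{}^\omega\zeta$, there is a $c^*\in{}^\omega\zeta$ such that $B_{c^*}=B_c$ and the assignments $a_n{}^\frown c^*\colon\omega+\omega\to X$ also converge with respect to $\tau\cap\mathbb{F}$.
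\end{itemize}
Both properties are absolute between $V$ and $C[\mu_1]$.

\begin{claim}\label{full}
Almost all $\tau$ are full.
\end{claim}
\begin{proof}
Work in $C[\mu_1]$ and suppose otherwise. By normality and countable completeness, the same $F$ and the same set of arguments witness the failure for almost all $\tau$. Let $H_\tau$ be the counterexample given by the lexicographically least tuple of ordinals. Put $b\leq b'$ if $H_\tau(b)\leq H_\tau(b')$ for almost all $\tau$. By $\DC$ this is a prewellorder. Let $F'\in\mathbb{F}$ be its norm. By fineness and normality, for almost all $\tau$ we have $F'\in\tau$, and $F'$ and $H_\tau$ order the tuples from $\tau\cap X$ in the same way. This contradicts the choice of $H_\tau$.
\end{proof}

We now show that almost all $\tau$ are absorbing. Suppose not, and let $A$ be the set of $\tau$ that are full and not absorbing. Then $(Y,A)\in\nu_{\mu_1}$. Apply Theorem \ref{reflection} to a suitable structure for $\mu_1$ whose last entry is $(X,\mathbb{F},Y,\zeta,T_0,T_1,A)$. We obtain $M$, $\pi$, and functions $h_i$. \emph{Until we reach a contradiction, the symbols $X,\mathbb{F},Y,\zeta,T_0,T_1,A$, and $B_c$ refer to the versions of these objects in $M$.} Since $M$ is closed under countable sequences, fullness, absorption, and clause (1) of Lemma \ref{codes} are absolute between $M$ and $V$.

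By uniformization, we can add two functions to the list $h_i$ so that every $\sigma$ closed under the list has the following properties:
\begin{equation}\label{closure}
\sigma\subset\pi[\sigma],\qquad\text{and}\qquad\langle\pi((y)_n)\mid n<\omega\rangle\in\pi[\sigma]\text{ for all }y\in\sigma.
\end{equation}
Here $\langle(y)_n\mid n<\omega\rangle$ is the sequence of reals recursively coded by $y$. Let $E=\{(x,y)\mid\pi(x)\in\pi(y)\}$. Let $S$ be a set of ordinals coding trees for $E$, for the graphs of the $h_i$, and for the complements of these sets. By (F3), fix an inner model $P$ of $\ZFC$ with $S\in P$ and a countable ordinal $\delta$ that is Woodin in $P$.

Choose in $V$ a $P$-generic $G\subset\mathbb{Q}_{<\delta}^P$, and let $j\colon P\to P^*$ be the generic ultrapower. Also choose a $P[G]$-generic $g\subset\Col(\omega,\delta)$ and a $P^*$-generic $g^*\subset\Col(\omega,j(\delta))$. These exist because only countably many dense sets have to be met. Note that $P[G][g]$ is a $\Col(\omega,\delta)$-generic extension of $P$. Put
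\begin{align*}
Z_0&=\pi[\R\cap P], & Z_1&=\pi[\R\cap P[G]]=\pi[\R\cap P^*],\\
Z_2&=\pi[\R\cap P[G][g]], & Z_3&=\pi[\R\cap P^*[g^*]].
\end{align*}

If $T,T'$ are trees from $S$ with complementary projections, then $p[T]\subset p[j(T)]$ and $p[T']\subset p[j(T')]$. The sets $p[j(T)]$ and $p[j(T')]$ are disjoint by absoluteness. So the trees coded by $j(S)$ have the same projections in $V$ as those coded by $S$. It follows that the reals of each of the models above are closed under the $h_i$. Therefore each $Z_l\prec M$, and $Z_0\subset Z_1\subset Z_2\cap Z_3$. Moreover, each model defines the restriction of $E$ to its own reals from $S$ or $j(S)$. Hence it defines the transitive collapse of its $Z_l$, along with the map sending a real $x$ to the image of $\pi(x)$ under the collapse.

Let $\iota$ and $\iota^*$ be the increasing enumerations of $Z_2\cap\ord$ and $Z_3\cap\ord$.

\begin{claim}\label{shift}
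The map $\jj=\iota^*\circ j\circ\iota^{-1}$ is defined on $Z_2\cap\ord$. If $d\in Z_0$ and $\vec\xi$ is a tuple of ordinals from $Z_2$, then for any formula $\phi$,
\[
\forall b\in Z_0\ M\models\phi(d,b,\vec\xi)\quad\Longrightarrow\quad\forall b\in Z_1\ M\models\phi(d,b,\jj(\vec\xi)).
\]
\end{claim}
\begin{proof}
Let
\[
R_\phi=\{(x,y,\vec\alpha)\mid x,y\in\R\cap P\ \land\ M\models\phi(\pi(x),\pi(y),\iota(\vec\alpha))\}.
\]
Membership in $R_\phi$ is a statement about $S,x,y,\vec\alpha$ in $P[G][g]$. By homogeneity, $R_\phi$ is defined in $P$ as the set of tuples for which $\Col(\omega,\delta)$ forces this statement. The ordinal $\dom(\iota)$ is defined in $P$ in the same way. Applying these definitions in $P^*$ to $j(S)$ and $j(\delta)$, we get $j(\dom(\iota))=\dom(\iota^*)$ and
\[
j(R_\phi)=\{(x,y,\vec\alpha)\mid x,y\in\R\cap P^*\ \land\ M\models\phi(\pi(x),\pi(y),\iota^*(\vec\alpha))\}.
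\]
Write $d=\pi(x)$ with $x\in P$, and $\vec\xi=\iota(\vec\alpha)$. The hypothesis says that $(x,y,\vec\alpha)\in R_\phi$ for all reals $y$ of $P$. By elementarity, $(x,y,j(\vec\alpha))\in j(R_\phi)$ for all reals $y$ of $P^*$.
\end{proof}

Let $\tau=Z_0\cap Y$. By the choice of the $h_i$ we have $\tau\in A$, so $\tau$ is full and not absorbing. Since $\R\cap P$ is countable in $P[G]$, \eqref{closure} gives $\tau\in Z_1$. So there are $\langle a_n\mid n<\omega\rangle$ and $c$ in $Z_1$ witnessing that $\tau$ is not absorbing. Put
\[
c^*=\jj\circ c.
\]
By Claim \ref{shift}, $c^*\in{}^\omega\zeta$. The next two claims contradict the choice of these witnesses.

\begin{claim}
The assignments $a_n{}^\frown c^*$ converge with respect to $\tau\cap\mathbb{F}$.
\end{claim}
\begin{proof}
Let $F\in\tau\cap\mathbb{F}$, let $\vec v$ be a tuple from $\omega$, and let $\vec\xi$ be a tuple of values of $c$. We must show that $F(a_n(\vec v),\jj(\vec\xi))$ is eventually constant. The order of the arguments plays no role. By fullness, there is an $F'\in\tau\cap\mathbb{F}$ such that
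\[
F(b,\vec\xi)\leq F(b',\vec\xi)\iff F'(b)\leq F'(b')
\]
for all tuples $b,b'$ from $Z_0\cap X$. Apply Claim \ref{shift} with $d=(X,F,F')$. It gives
\[
F(b,\jj(\vec\xi))\leq F(b',\jj(\vec\xi))\iff F'(b)\leq F'(b')
\]
for all tuples $b,b'$ from $Z_1\cap X$. The tuples $a_n(\vec v)$ are among these, and $F'(a_n(\vec v))$ is eventually constant.
\end{proof}

\begin{claim}
$B_{c^*}=B_c$.
\end{claim}
\begin{proof}
First let $x\in\R\cap P^*$, so that $x\in Z_1$. If $(c,x)\in p[T_i]$, then there is a branch $(c,x,h)$ of $T_i$ in $Z_1$. Applying Claim \ref{shift} to its finite initial segments shows that $(c^*,x,\jj\circ h)$ is a branch of $T_i$. So $B_c$ and $B_{c^*}$ agree on the reals of $P^*$.

The sequence $\iota^{-1}\circ c$ is definable in $P[G][g]$ from $S$ and a real of $P[G]$, so it belongs to $P[G]$ by homogeneity. Hence $\bar c=j\circ\iota^{-1}\circ c$ belongs to $P[G]$, and by (F4) it belongs to $P^*$. Since $c^*=\iota^*\circ\bar c$, we can choose in $P^*[g^*]$ a real $y$ with $\pi((y)_n)=c^*(n)$ for all $n$. By \eqref{closure}, $c^*\in Z_3$.

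Suppose that $B_c\neq B_{c^*}$. Then for some $i<2$, the tree $U$ of attempts to build $(x,h,h')$ with $(c,x,h)\in[T_i]$ and $(c^*,x,h')\in[T_{1-i}]$ has a branch. As $U\in Z_3\prec M$, it has a branch in $Z_3$. So the image $\bar U$ of $U$ under the transitive collapse of $Z_3$ is illfounded.

Now $\bar U$ is a tree on the ordinals that is definable in $P^*[g^*]$ from $j(S)$, $\bar c$, and reals of $P^*$. By homogeneity, $\bar U\in P^*$, and so it has a branch in $P^*$. The first coordinate of this branch is a real of $P^*$ on which $B_c$ and $B_{c^*}$ disagree. This is impossible.
\end{proof}

We have reached a contradiction, and we return to the original meaning of our symbols. Fix an absorbing $\tau$ such that $\F=\tau\cap\mathbb{F}$ is closed.

Let $p$ be an $\F$-type, which we may assume to be complete, and let $B=B_c$. By absorption, there are a $c^*$ with $B_{c^*}=B$ and an extension of $p$ with variables $u_i$ that denote ordinals below $\zeta$ and whose rank values are $c^*(i)$. Extend this type to a complete one. Cover the result, using a variable $e$ and an enumeration $\langle v_i\mid i<\omega\rangle$. Then name a real $y$ such that $v_{y(i)}=u_i$ for all $i$, and pass to a complete extension $q$. The map $k_q$ sends the sequence $e\circ y\in M_q$ pointwise to $c^*$. So $q$ codes $B$.
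\end{proof}

\section{Measurability of $\Theta$ and the Largest Suslin Axiom}\label{sec:theta}

Let $\mu$ be liftable, let $\X$ be suitable for $\mu$, and let $\F$ be given by Theorem \ref{absorption}. Since the model of an exhaustive chain lies in $V$, a countable part of a generic chain already determines it. The next lemma records this.

\begin{lem}\label{decide}
For every type $p$, there are a type $q\supseteq p$ and a transitive $M\equiv\X$ with $\power(\R)\subset M$ such that the following holds. For every complete $r\supseteq q$, there is an elementary embedding $M_r\to M$ that sends $(B_c)^{M_r}$ to $B_{k_r\circ c}$ for each $c\in M_r\cap{}^\omega(\zeta^{M_r})$, and whose range $Z$ satisfies
\begin{enumerate}
\item $Z\cap Y\in A$ for all $(Y,A)\in\nu^M\cap Z$, and
\item $Z\cap\power(\R)$ is the collection of sets coded by $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathbb{P}$ be the set of chains of countable successor length whose first type extends $p$, ordered by end extension. This poset is countably closed. Let $K\subset\Col(\omega_1,I)$ be generic, where $I=\R\cup\mathbb{P}\cup\power(\mathbb{P})$. In $V[K]$, a recursion of length $\omega_1$ produces a $V$-generic filter on $\mathbb{P}$ through any given condition.

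By Lemma \ref{extension} and Theorem \ref{absorption}, the union of such a filter is an exhaustive chain whose types code every set of reals of $V$. By Lemma \ref{model}, its model belongs to $V$ and contains $\power(\R)^V$. Fix one such filter and let $M$ be its model, including the distinguished elements. Some condition $\langle p_\alpha\mid\alpha\leq\alpha_0\rangle$ forces that the model of the generic chain is $\check M$. Let $q$ cover $p_{\alpha_0}$.

If $r\supseteq q$ is complete, then appending $r$ gives a stronger condition. Take a generic filter through it in $V[K]$. Its model is $M$, and Lemma \ref{model} shows that the direct limit map $M_r\to M$ is as required. This map is a countable subset of $V$, so it belongs to $V$.
\end{proof}

As a first consequence, every definable relation between sets of reals is Suslin in the codes.

\begin{thm}\label{Suslin}
For every formula $\phi$, the set
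\[
\{(c,c')\in{}^\omega\zeta\times{}^\omega\zeta\mid V_{\omega+2}\models\phi(B_c,B_{c'})\}
\]
is the projection of a tree on the ordinals.
\end{thm}
\begin{proof}
Consider triples $(c,c',p)$, where $p$ is a type in fixed variables $u,u',u_i,u_i'$ ($i<\omega$) such that
\begin{itemize}
\item $p\models$ ``$u,u'\in{}^\omega\zeta$ and $V_{\omega+2}\models\phi(B_u,B_{u'})$,''
\item $p\models u_i=u(i)\land u_i'=u'(i)$ for all $i$, and
\item $p(\rk,u_i)=c(i)$ and $p(\rk,u'_i)=c'(i)$ for all $i$.
\end{itemize}
These are closed conditions, so such triples are the branches of a tree. If $\phi(B_c,B_{c'})$ holds in $V_{\omega+2}$, then a constant sequence of assignments gives a branch. Conversely, given a branch, Lemma \ref{decide} yields a model $M$ that satisfies ``$V_{\omega+2}\models\phi(B_c,B_{c'})$.'' Since $\power(\R)\subset M$, it computes $V_{\omega+2}$ correctly.
\end{proof}

For any set $d$, let $\Gamma_d$ be the collection of sets of reals that are ordinal definable from $d$ and a real. We shall use the following standard observation.

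\begin{lem}\label{bounded}
$\Gamma_d$ is a proper initial segment of the Wadge hierarchy, and it contains a relation with no uniformization in $\Gamma_d$.
\end{lem}
\begin{proof}
The collection $\Gamma_d$ is closed under complements and continuous preimages. It contains the relation ``$y$ is not ordinal definable from $d$ and $x$,'' whose domain is $\R$. This relation has a uniformization $f$ by (F1). If $f$ were ordinal definable from $d$ and $x$, then $f(x)$ would be too.
\end{proof}

Now we prove the main result.

\begin{thm}\label{measurable}
Let $\mu$ be liftable, and let
\[
\mathcal{U}=\{E\subset\Theta\mid\sup(\tau\cap\Theta)\in E\text{ for $\mu$-almost all }\tau\}.
\]
Then in $C[\mu]$, $\mathcal{U}\cap C[\mu]$ is a uniform, normal, $\R$-complete ultrafilter on $\Theta$. In particular, $\Theta$ is regular in $C[\mu]$.
\end{thm}
\begin{proof}
By $\DC$, $\cf(\Theta)>\omega$. So $\mathcal{U}$ is an ultrafilter on $\Theta$, and it contains all tails by fineness. Its restriction to $C[\mu]$ is definable there from $\nu$. Let $Y=\power(\R)\cup\Theta$.

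\begin{claim}\label{hull}
Suppose that $A\in C[\mu]$ and $(Y,A)\in\nu_\mu$. Then there is a limit ordinal $\gamma<\Theta$ such that for every $B\subset\R$ with $w(B)<\gamma$, there is a $\tau\in A$ with $B\in\tau$ and $\sup(\tau\cap\Theta)=\gamma$.
\end{claim}
\begin{proof}
Take a suitable structure $\X$ with $z=A$. Take $\F$ from Theorem \ref{absorption}, and take $q$ and $M$ from Lemma \ref{decide}, starting with any type. Since $\power(\R)\subset M$, the model $M$ computes $Y$, $\Theta$, and Wadge ranks correctly. As $M\equiv\X$, it is enough to prove the claim with $A^M$ in place of $A$.

By Theorem \ref{Suslin}, fix a tree $T_=$ projecting to $\{(c,c')\mid B_c=B_{c'}\}$. Let $d$ be the tuple consisting of $\X$, the enumeration of $\F$, $q$, and $T_=$. Using $\DC$ and Lemma \ref{bounded}, choose $c_n\in{}^\omega\zeta$ such that
\[
B_{c_n}\notin\Gamma_{d_n},\qquad\text{where }d_n=(d,c_0,\dots,c_{n-1}).
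\]
Every set in $\Gamma_{d_n}$ has Wadge rank less than $w(B_{c_n})$. In particular, the ordinals $w(B_{c_n})$ are strictly increasing. Let $\gamma<\Theta$ be their supremum.

Suppose that $w(B)<\gamma$. Fix $m$ and a real $x$ coding a continuous reduction of $B$ to $B_{c_m}$. We construct complete types $q\subset r_0\subset r_1\subset\cdots$ such that
\begin{itemize}
\item $r_0$ names $x$ and $r_{n+1}$ codes $B_{c_n}$, and
\item $r_n$ is ordinal definable from $d_n$ and a real.
\end{itemize}
We get $r_0$ from Lemma \ref{extension} and Remark \ref{leftmost}. Given $r_n$, Theorem \ref{absorption} provides a complete extension that codes $B_{c_n}$. Let $u_i$ ($i<\omega$) be variables denoting the entries of a sequence that witnesses this. Fix a real coding the theory of this extension, an enumeration of its variables, and the list of the $u_i$.

Consider the pairs $(r,h)$ such that $r\supseteq r_n$ is a type with this theory and
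\[
(c_n,\langle r(\rk,u_i)\mid i<\omega\rangle,h)\in[T_=].
\]
They are the branches of an illfounded tree that is ordinal definable from $d_{n+1}$ and a real. Let $r_{n+1}$ be the first coordinate of its leftmost branch. Then $r_{n+1}$ is complete and codes $B_{c_n}$.

The type $r=\bigcup_n r_n$ is complete. Let $Z\prec M$ be given for it by Lemma \ref{decide}. Every set of reals in $Z$ is coded by some $r_n$, so it belongs to $\Gamma_{d_n}$ and has Wadge rank less than $\gamma$. Also, $Z$ contains every $B_{c_n}$. By elementarity, $Z\cap\Theta$ is the set of Wadge ranks of the sets in $Z$, so $\sup(Z\cap\Theta)=\gamma$. Finally, $B\in Z$ because $x,B_{c_m}\in Z$. Thus $\tau=Z\cap Y\in A^M$ is as required.
\end{proof}

Let $\langle E_B\mid B\subset\R\rangle\in C[\mu]$ be a family of sets in $\mathcal{U}$. We show that
\[
\Delta=\{\gamma<\Theta\mid\gamma\in E_B\text{ for all $B$ with }w(B)<\gamma\}
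\]
is in $\mathcal{U}$. Otherwise, let $A$ be the set of $\tau\in\power_{\omega_1}(Y)$ such that $\sup(\tau\cap\Theta)\in E_B\setminus\Delta$ for all $B\in\tau\cap\power(\R)$. By normality of $\mu$, $(Y,A)\in\nu_\mu$. The ordinal $\gamma$ given by Claim \ref{hull} belongs to $E_B\setminus\Delta$ whenever $w(B)<\gamma$. So $\gamma\in\Delta$ and $\gamma\notin\Delta$, a contradiction.

Families in which $E_B$ depends only on $w(B)$ give normality of $\mathcal{U}$ in $C[\mu]$. Families indexed by singletons, which have finite Wadge rank, give $\R$-completeness. Finally, if $f\colon\R\to\Theta$ is in $C[\mu]$, then the tails above the ordinals $f(x)$ have nonempty intersection, so $f$ is bounded.
\end{proof}

We turn to the Largest Suslin Axiom. The point is that for a sufficiently rich parameter $d$, the Suslin co-Suslin sets of $\Gamma_d$ have strong closure properties by Theorem \ref{Suslin}, while they cannot exhaust $\Gamma_d$ by Lemma \ref{bounded}.

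\begin{thm}\label{LSA}
There is a set $d_0$ such that $L(\Gamma_d,\R)\models\LSA$ whenever $d_0$ is ordinal definable from $d$. Consequently, every set of reals belongs to an inner model $L(\Gamma,\R)$ of $\LSA$.
\end{thm}
\begin{proof}
Write $\power_\eta(\R)=\{A\mid w(A)<\eta\}$. Let $\psi(A,B)$ say that there are no $\eta,\xi<\Theta$ with $w(A)<\eta$ such that $B$ is definable over $L_\xi(\power_\eta(\R),\R)$ from $A$, a real, and ordinals. These levels are surjective images of $\R$, so $\psi$ can be expressed in $V_{\omega+2}$. For each $A$, any $B\notin\Gamma_A$ satisfies $\psi(A,B)$. Let $T_\psi$ be the tree given by Theorem \ref{Suslin}. Let $d_0$ consist of $T_\psi$, $T_0$, $T_1$, and the function from Lemma \ref{codes}(2).

Fix $d$ as in the statement and let $W=L(\Gamma_d,\R)$. This is the $L(\power(\R))$ of $\mathrm{HOD}_{\R\cup\{d\}}$, which is a model of $\DC$. So $\power(\R)\cap W=\Gamma_d$ and $W\models\DC$. By (F5), $W\models\AD^+$. By Lemma \ref{bounded}, uniformization fails in $W$, so (F5) gives a largest Suslin cardinal $\kappa$ of $W$.

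Let $w(A)<\kappa$. By (F5) and (F2), $A$ has a homogeneity system in $W$. By the Coding Lemma, $W$ contains all bounded subsets of $\Theta^W$, so this is also a homogeneity system for $A$ in $V$. Like every element of $W$, it is ordinal definable from $d$ and a real. Hence $A=B_c$ for some $c$ that is ordinal definable from $d$ and a real. The leftmost branch of $T_\psi$ over $c$ gives a $c'$, again ordinal definable from $d$ and a real, such that $\psi(A,B_{c'})$ holds.

Let $B=B_{c'}$. The sections of $T_0$ and $T_1$ at $c'$ project to $B$ and its complement, and the scales given by their leftmost branches are coded by sets in $\Gamma_d$. So $B$ is Suslin and co-Suslin in $W$, and $w(B)<\kappa$.

Suppose that $B$ were ordinal definable in $W$ from $A$ and a real. Then it would be so definable over some $L_\xi(\Gamma_d,\R)$. Since $\Gamma_d=\power_\eta(\R)$ for some $\eta<\Theta$, a Skolem hull argument lets us take $\xi<\Theta$. This contradicts $\psi(A,B)$.

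By Wadge's lemma, every set of reals that is ordinal definable in $W$ from $A$ therefore has Wadge rank less than $w(B)<\kappa$. The supremum of these ranks is the least member of the Solovay sequence of $W$ above $w(A)$. As $A$ was arbitrary, $\kappa$ is a limit of members of that sequence, and hence is a member of it. So $W\models\LSA$.

For the last assertion, given $A\subset\R$, take $d=(d_0,A)$.
\end{proof}

Theorem \ref{mainZF} follows from Lemma \ref{lift} and Theorems \ref{measurable} and \ref{LSA}, since $L({}^{\omega}\!\ord,\power(\R))\subset C[\mu]$. We now return to $\ZFC$.

\begin{cor}\label{final}
Assume $\ZFC$. Let $\Gamma\subset\power(\R)$ be closed under complements and continuous preimages, and let $N=\CM^+(\Gamma)$. Suppose that
\begin{itemize}
\item $N\models\AD^+ +$ ``$\omega_1$ is supercompact,'' and
\item every $\mathcal{C}_\alpha$ restricts to an ultrafilter in $N$.
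\end{itemize}
Then $N\models\AD_\R+$ ``$\Theta$ is measurable,'' and in $N$ every set of reals belongs to an inner model $L(\Gamma',\R)$ of $\LSA$.
\end{cor}
\begin{proof}
By (F1) and Theorem \ref{LSA}, applied in $N$, only measurability needs an argument. By Lemma \ref{codes} in $N$, the set $\power(\R)^N$ is a surjective image in $N$ of some ${}^\omega\zeta$. It follows that every nonempty set in $N$ is a surjective image in $N$ of some ${}^\omega\alpha$. Pushing forward $\mathcal{C}_\alpha\cap N$, we see that for each $\theta\geq\Theta^N$, the club filter on $\power_{\omega_1}(V_\theta^N)$ restricts to a supercompact measure $\mu_\theta\in N$.

These measures project to one another. So they are liftable in $N$, and they all induce the same ultrafilter $\mathcal{U}$ on $\Theta^N$. In $N$, $\Gamma$ is an initial segment of the Wadge hierarchy, so it belongs to each $C[\mu_\theta]^N$. Any given level of the construction of $N$ uses only a set of the predicates $\mathcal{C}_\alpha$, and hence belongs to $C[\mu_\theta]^N$ for all large $\theta$. Thus each family of sets in $\mathcal{U}$ that lies in $N$ lies in some $C[\mu_\theta]^N$. By Theorem \ref{measurable}, $\mathcal{U}$ is uniform, normal, and $\R$-complete in $N$.
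\end{proof}

Theorem \ref{main} is the case $\Gamma=\emptyset$, by Theorem \ref{Woodin}.

Several questions remain. The proof of Theorem \ref{measurable} uses the form of $C[\mu]$ through Lemma \ref{model}(4), and we do not know whether $\AD^+$ and the supercompactness of $\omega_1$ imply outright that $\Theta$ is regular. We also do not know whether $\CM^+$ satisfies choice for arbitrary families indexed by the reals. Finally, we have not addressed the question from \cite{GS} of whether the hod pair hypothesis used there yields the conclusion of Theorem \ref{Woodin}. By Corollary \ref{final}, a positive answer would give the conclusion of Theorem \ref{main} from that hypothesis as well.

\end{document}
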